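\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\CAT}{\mathrm{CAT}(-1)}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Realising end invariants by means of simplicial trees and branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ohshika's theorem that every admissible system of end
invariants is realised by an algebraic limit of minimally parabolic,
geometrically finite Kleinian groups. Convergence is reduced to a statement
about discs and annuli by approximating a limit tree by simplicial trees. The
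ending laminations are identified by comparing lengths in a hyperbolic
manifold with lengths in a branched cover, and using the connectedness of a
ball in the projective lamination space.
\end{abstract}
\maketitle

\section{Introduction}

The density conjecture of Bers, Sullivan and Thurston asserts that the
geometrically finite groups are dense among the finitely generated Kleinian
groups. Bromberg \cite{Br} and Brock--Bromberg \cite{BB} used cone manifolds to
prove it for freely indecomposable groups without parabolics. The general case
is due to Ohshika \cite{Oh} and, independently, to Namazi and Souto \cite{NS}.
We assume that Kleinian groups are torsion-free. We leave aside elementary
groups and lattices.

\begin{theorem}\label{density}
Every finitely generated Kleinian group is an algebraic limit of
quasi-conformal deformations of a geometrically finite group without rank-one
cusps.
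\end{theorem}

The tameness theorem \cite{Ag,CG} and the ending lamination theorem
\cite{Mi,BCM,Bow} reduce this to the following existence statement. It is the
main theorem of \cite{Oh}, and our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
Let $G$ be a geometrically finite Kleinian group without rank-one cusps, $C$ a
nice compact core of the non-cuspidal part of $\HH^3/G$, and $T$ the union of
the tori in $\partial C$. Let $P\subset\partial C$ be a union of disjoint
annuli such that $(C,P\cup T)$ is pared, and let $\Sigma_1,\dots,\Sigma_m$ be
the closures of the components of $\partial C\setminus(P\cup T)$. Suppose we are
given a marked conformal structure $m_j$ of finite type on $\Int\Sigma_j$ for
$j\le n$, and an arational measured lamination $\mu_j$ in the Masur domain of
$\Sigma_j$ for $j>n$. If $n=0$ and $(C,P)$ is an $I$-bundle, assume that the
involution exchanging the endpoints of the fibres does not preserve the union of
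the supports of the $\mu_j$.

Then some sequence of quasi-conformal deformations of $G$ converges
algebraically to an isomorphism $\rho:G\to\Gamma$ onto a topologically tame
Kleinian group with the following property. There is a homeomorphism $\Phi$,
inducing $\rho$, from $C$ to a nice compact core $C'$ of the non-cuspidal part
of $\HH^3/\Gamma$ such that
\begin{enumerate}
\item $\Phi(P\cup T)$ is the parabolic locus of $C'$;
\item for $j\le n$, the end facing $\Phi(\Sigma_j)$ is geometrically finite,
with conformal structure $\Phi_*(m_j)$;
\item for $j>n$, the end facing $\Phi(\Sigma_j)$ is geometrically infinite,
and $\Phi(\mu_j)$ represents its ending lamination.
\end{enumerate}
\end{theorem}

For a trivial $I$-bundle, the last hypothesis says that the two supports are not
homotopic. For a twisted one, it says that $\mu_1$ is not a lift from the base.
Here the condition is read on the support, as it must be, since the conclusion
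does not see the transverse measure.

Both known proofs have two steps: one shows that a suitable sequence converges,
and then that the unrealisable laminations are ending laminations of the limit.
For the first step, Ohshika combines work of Otal \cite{Ot}, Kleineidam--Souto
\cite{KS} and Lecuire \cite{Le} with an analysis of the characteristic
compression body. Namazi and Souto combine the Rips machine with non-existence
results for small actions on trees. A more general convergence theorem is proved
in \cite{KLO}. The second step is the harder one. Ohshika's argument involves
generalised intersection lemmas, geodesic currents, the simple loop theorem,
strong convergence and a continuous family of cores. Namazi and Souto prove that
an unrealisable arational Masur domain lamination is an ending lamination in any
hyperbolic manifold, which is more than is needed and more than we shall prove.
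We keep the two steps, but use none of these convergence or non-realisability
theorems.

In the first step, we approximate the limit tree of a divergent sequence by
simplicial trees, using a general theorem of Guirardel \cite{Gu}. A simplicial
tree gives a system of discs and annuli in $C$ by transversality. If the
boundaries of these systems stay transverse to some $\mu_j$, then a curve which
we have made short is in fact long. If they do not, then $C$ is one of the
excluded $I$-bundles. No decomposition of $C$ is required.

In the second step, we take a closed geodesic $b$ far out in an end. In each
approximating manifold we compare the length of a curve near $\mu_j$ with its
length in the cover branched along $b$. The normalised difference is continuous
on a ball in the projective lamination space. It is small at one point, and
wherever it is small it is zero. Hence it vanishes on the whole ball. It follows
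that the pleated surfaces realising these curves are all homotopic to the
conformal boundary in the complement of $b$, and this identifies the end together
with its marking. Handlebodies and parabolics need no separate treatment.

Several ingredients are borrowed. Lower bounds for lengths were obtained from
trees by Otal \cite{Ot}. The idea of making a dual lamination efficient along a
chosen curve comes from Morgan--Otal \cite{MO} and \cite{KS}. Branched covers
were brought into the subject by Canary \cite{CaE}, and our surfaces are a
variant of the wrappings of Calegari--Gabai \cite{CG} and Soma \cite{So}.
Incompressibility in an end is tested in the approximating manifolds also in
\cite{CM} and \cite{Oh}. What we add is the reduction to simplicial trees in
\S4 and the connectedness argument in \S5. The general theorems on which we
rely, including tameness, the covering theorem and the theory of surface groups
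of Thurston and Bonahon, are stated in \S2.

\section{Preliminaries}

\subsection{Discs and annuli}
We identify $G$ with $\pi_1(C)$. A \emph{curve} on $\Sigma_j$ is an essential,
non-peripheral simple closed curve. A \emph{meridian} is a curve bounding a disc
in $C$. A properly embedded disc or $\pi_1$-injective annulus is
\emph{essential} if it is not parallel into $\partial C$. We write $\cT_D$ for
the $G$-tree dual to an essential disc $D$.

Each $\Sigma_j$ has negative Euler characteristic, and the image $H_j$ of
$\pi_1(\Sigma_j)$ in $G$ is non-abelian. For otherwise $\Sigma_j$ would lie in
the boundary of a compact core \cite{Mc} of a cover with abelian fundamental
group, hence in a sphere or a torus, although its boundary curves are non-trivial
in $G$. Recall that virtually solvable subgroups of $G$ are free abelian of rank
at most two, and that roots in $G$ are unique.

\begin{lemma}\label{meridian}
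Suppose that $\Sigma_j$ is compressible, and let $A$ be an essential annulus
disjoint from $\partial\Sigma_j$. Then some meridian of $\Sigma_j$ is disjoint
from $A$.
\end{lemma}
\begin{proof}
Take a compressing disc $D$ of $\Sigma_j$ meeting $A$ minimally. The usual
surgeries show that $D\cap A$ consists of arcs which are essential in $A$. If
there are any, boundary-compress $A$ along one which is outermost in $D$. The
result is a disc disjoint from $A$ with boundary in $\Sigma_j$. It is essential
because $A$ is not parallel into $\partial C$.
\end{proof}

Let $W$ be a compact orientable irreducible $3$-manifold and $Z\subset\partial W$
a compact incompressible surface. A \emph{cylinder} is a $\pi_1$-injective map
$(S^1\times I,S^1\times\partial I)\to(W,Z)$ which is not homotopic into $Z$ as a
map of pairs. By \cite{JS,Jo}, if there is a cylinder then there is an embedded
one. Moreover, all cylinders can be homotoped into one disjoint union of
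$I$-bundles, meeting $Z$ in their horizontal boundaries, and Seifert manifolds,
meeting $Z$ in annuli and tori. We call a component of $Z$ of negative Euler
characteristic \emph{cylindrical} if the ends of cylinders fill it. Up to
isotopy, it is then a horizontal boundary component of one of these $I$-bundles.

\begin{lemma}\label{bundle}
\begin{enumerate}
\item Let $W$ be the exterior of a homotopically non-trivial knot in $C$. If
$\Sigma_j$ is incompressible in $W$ and cylindrical in $(W,\Sigma_j)$, then it is
incompressible in $C$.
\item Let $Z$ consist of a non-empty family of incompressible $\Sigma_j$,
possibly together with thinner copies of the annuli of $P$. If each member of the
family is cylindrical in $(C,Z)$, then $(C,P)$ is an $I$-bundle whose horizontal
boundary is the union of the family.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the $I$-bundle adjacent to $\Sigma_j$. Each of its vertical annuli has
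an end parallel into $P$, so is incompressible in $C$. Hence the bundle is
$\pi_1$-injective in $C$, which proves (1). In (2), a second horizontal component
must lie in a member of the family. That member is itself a horizontal component
of one of the disjoint bundles, so the two coincide. Thus each vertical annulus
has both ends parallel into $P$. As $(C,P\cup T)$ is pared, it is parallel to a
component of $P$, and the bundle is isotopic to all of $C$.
\end{proof}

\subsection{Laminations and surfaces}
Let $(\Sigma,\mu)$ stand for one of the pairs $(\Sigma_j,\mu_j)$ with $j>n$, and
put $\pi=\pi_1(\Sigma)$. Fix a reference hyperbolic metric on $\Sigma$ with
geodesic boundary. We write $\|\lambda\|$ for the length of a measured
lamination, put $\hat\lambda=\lambda/\|\lambda\|$, and identify $\PML(\Sigma)$
with the set of laminations of length one. Curves are dense in this sphere. Put
\[
V(\eta)=\{\lambda\in\PML(\Sigma): i(\lambda,\mu)<\eta\}.
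\]
We say that $\lambda_k$ \emph{tends to} $\mu$ if $i(\hat\lambda_k,\mu)\to0$.
Since $\mu$ is arational, this means that every accumulation point of
$\hat\lambda_k$ has the same support as $\mu$. In that case, any non-zero
laminations $\lambda_k'$ with $i(\lambda_k,\lambda'_k)=0$ also tend to $\mu$.
Curves tending to $\mu$ have reference lengths going to infinity.

The Masur domain hypothesis will be used in the following form: no sequence of
meridians tends to $\mu$. Call a curve \emph{exceptional} if it is a meridian or
is disjoint from one. Then $i(\hat c,\mu)$ is bounded away from zero over all
exceptional curves $c$. Moreover, for small $\eta$, every curve in $V(\eta)$
meets every exceptional curve.

Other hyperbolic structures $X$ on $\Sigma$ may have geodesic boundary or cusps;
a cusp counts as boundary of length zero. Let $X^\eps$ be what remains of $X$
after removing the collars formed by the peripheral loops of length less than
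$\eps$. There is a universal $\eps_*>0$ such that $X^{\eps_*}$ contains the
geodesic representative of every curve. We need two standard facts. The first
follows from Thurston's compactification \cite{Th2}, and the second from Bers'
bounded pants decompositions and the collar lemma.

\begin{itemize}
\item[(H1)] Suppose that the boundary lengths of $X_k$ go to zero, that
$\lambda_k\to\lambda$ and $\lambda'_k\to\lambda'$ with $\lambda$ arational and
$i(\lambda,\lambda')>0$, and that $\lambda_k,\lambda_k'$ have bounded
$X_k$-length. Then a subsequence of $X_k$ converges.
\item[(H2)] For $\eps\le\eps_*$ there is $L(\eps)\ge\eps$ with the following
property. If the boundary lengths of $X$ are less than $\eps$, then every point
of $X^\eps$ lies within $L(\eps)$ of $X^{\eps_*}$, and lies on a loop of length
at most $L(\eps)$ which is freely homotopic to a curve.
\end{itemize}

We write $\ell_Y$ for translation length in a space $Y$, and $\ell_\rho$ for
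translation length in $\HH^3$ under a representation $\rho$.

\begin{lemma}\label{pleat}
Let $\pi$ act on a complete $\CAT$ space $Y$, and let $\gamma$ be a curve.
Suppose that $\gamma$ and the boundary curves of $\Sigma$ act hyperbolically; if
$Y=\HH^3$, the boundary curves may be parabolic. Suppose also that distinct
maximal peripheral subgroups of a component of $\Sigma\setminus\gamma$ have no
common fixed point at infinity. Then there are a hyperbolic structure $X$ and an
equivariant $1$-Lipschitz map $\tilde X\to Y$ such that $\ell_X=\ell_Y$ on
$\gamma$ and on the boundary curves.
\end{lemma}
\begin{proof}
This is Thurston's construction of pleated surfaces \cite{Th,CEG}. Choose an
ideal triangulation of $\Int\Sigma\setminus\gamma$, and a direction of spiralling
at each of its ends. Each lifted edge determines two distinct fixed points at
infinity, and hence a geodesic in $Y$.

By the $\CAT$ inequality, passed to the limit, the three geodesics belonging to
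a triangle are the image of the boundary of a hyperbolic ideal triangle under a
$1$-Lipschitz map which is isometric on each side. This map extends to a
$1$-Lipschitz map of the triangle \cite{LS}. Glue the triangles with the shears
which make the maps agree. The shears around an end add up to the displacement of
a Busemann function, that is, to the translation length up to sign. So the
completion has geodesic boundary of the required lengths, mapped isometrically to
the axes, and has cusps at the parabolic ends. Finally, glue the two copies of
$\gamma$ so that the maps agree.
\end{proof}

For each $\gamma$ we fix the triangulation and the directions once and for all.
When $Y=\HH^3$ we use totally geodesic triangles, and call the result \emph{the
pleated surface realising} $\gamma$. It depends continuously on the
representation, uniformly on compact sets.

\subsection{Straight curves}
Fix a finite generating set of $\pi$, and a bounded set
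$\Delta\subset\tilde\Sigma$ meeting each orbit once. Given an action of $\pi$ on
a pointed space $(Y,o)$, put $u(x)=go$ for $x\in g\Delta$. A geodesic of $\Sigma$
is \emph{$\kappa$-straight} in $(Y,o)$ if the generators move $o$ by at most
$\kappa$, and a unit speed lift $l$ of the geodesic satisfies
\begin{equation}\label{straight}
d\big(u(l(s)),u(l(t))\big)\ge |s-t|/\kappa-\kappa\qquad\text{for all }s,t.
\end{equation}
A $\kappa$-straight curve has $\ell_Y(\gamma)\ge\|\gamma\|/\kappa$. The
local-to-global principle for quasi-geodesics \cite[Ch.~3]{CDP} gives the
following.
\begin{itemize}
\item[(S)] For each $\kappa$ there are $R$ and $\kappa'$ such that, if $Y$ is
$\CAT$, the generators move $o$ by at most $\kappa$, and \eqref{straight} holds
whenever $|s-t|\le R$, then the geodesic is $\kappa'$-straight.
\end{itemize}
Note that the hypothesis of (S) involves $d(o,go)$ for only finitely many
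$g\in\pi$.

\begin{lemma}\label{continuous}
Let $Y$ be a complete $\CAT$ space in which the curves of an open set
$V\subset\PML(\Sigma)$ are uniformly straight. Then
$\gamma\mapsto\ell_Y(\gamma)/\|\gamma\|$ extends continuously to $V$.
\end{lemma}
\begin{proof}
Choose an equivariant Lipschitz map $v:\tilde\Sigma\to Y$. Let $A_R(\lambda)$ be
the average of $d(v(x),v(y))/R$ over the leaf segments $[x,y]$ of $\lambda$ of
length $R$. This is a continuous function on $\PML(\Sigma)$. For $\gamma\in V$,
the image of a lift of $\gamma$ follows the axis monotonically up to a uniformly
bounded error, by the Morse lemma. Hence
$A_R(\hat\gamma)=\ell_Y(\gamma)/\|\gamma\|+O(1/R)$. Since curves are dense, $A_R$
converges uniformly on $V$.
\end{proof}

\subsection{Trees}
Pointed actions $(Y_i,o_i)$ \emph{converge} to $(Y,o)$ if
$d(o_i,go_i)\to d(o,go)$ for every $g$. Suppose that discrete faithful
representations $\rho_i$ of $G$ have no subsequence converging up to conjugacy.
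By \cite{MS,Be,Pa}, after passing to a subsequence there are $\eps_i\to0$ and
points $x_i$ such that the rescaled actions $(\eps_i\HH^3,x_i)$ converge to a
minimal action on an $\RR$-tree $\cT$. This action has abelian arc stabilisers
and no global fixed point, and $\eps_i\ell_{\rho_i}\to\ell_{\cT}$.

By Serre's lemma \cite{Se}, a finitely generated group fixes a point of a tree
if its generators and their pairwise products do. In a $G$-tree with abelian arc
stabilisers, a finitely generated non-abelian subgroup either fixes a point or
contains two hyperbolic elements with disjoint axes. Indeed, otherwise a subgroup
of index at most two would fix an end \cite{CuM}. Any two elements of its
commutator subgroup would fix a common ray, so it would be solvable.

An action is \emph{stable} if every arc contains a subarc all of whose subarcs
have the same stabiliser. Guirardel \cite{Gu} proved that a minimal stable action
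of a finitely presented group is a limit of simplicial actions in which every
edge stabiliser is an extension of a virtually abelian group by a group fixing an
arc of the original tree. We need a relative version.

\begin{lemma}\label{approx}
Let $(\cT,o)$ be a minimal $G$-tree with abelian arc stabilisers, in which
finitely many given finitely generated subgroups fix points. Then it is a limit
of simplicial metric $G$-trees with abelian edge stabilisers in which these
subgroups fix points.
\end{lemma}
\begin{proof}
By Serre's lemma it suffices to keep finitely many non-trivial elements $g_r$
elliptic. For each $r$, amalgamate $G$ with a copy of $\mathrm{SL}_3(\ZZ)$ along
$\langle g_r\rangle$. The resulting finitely presented group acts on a tree made
of copies of $\cT$, glued at points in the pattern of the Bass--Serre tree, with
the $r$th copy of $\mathrm{SL}_3(\ZZ)$ fixing a fixed point of $g_r$. Its arc
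stabilisers are conjugate to abelian subgroups of $G$. Ascending chains of
abelian subgroups of $G$ terminate, so the action is stable.

Apply Guirardel's theorem to the minimal subtree, and restrict the approximations
to $G$. The edge stabilisers are virtually solvable, hence abelian. The $g_r$ are
elliptic because $\mathrm{SL}_3(\ZZ)$ fixes a point of every simplicial tree
\cite{Se}.
\end{proof}

\subsection{Hyperbolic $3$-manifolds}
By the tameness theorem, the non-cuspidal part $N_0$ of a hyperbolic manifold
with finitely generated fundamental group has a \emph{nice} compact core. This
means that the closure of each complementary component is a product
$F\times[0,\infty)$ over a component $F$ of the frontier. Curves on $F$
\emph{exit} this end if they are homotopic within it to closed geodesics leaving
every compact set. A lamination in the Masur domain of $F$ \emph{represents the
ending lamination} if its support is that of a projective limit of exiting curves
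\cite{CaE}. We shall use the following theorems.

\begin{itemize}
\item[(K1)] (Canary \cite{CaB}.) A closed geodesic of length $L$ on the conformal
boundary is homotopic, outside the convex core, to a loop of length
$O(Le^{L/2})$ in the manifold. The constant is universal.
\item[(K2)] (Thurston \cite[Ch.~9]{Th}, Bonahon \cite{Bo}.) Consider a discrete
faithful representation of $\pi_1(\Sigma)$ for which $\partial\Sigma$ is
parabolic. An arational lamination which is not realised by a pleated surface is
the ending lamination of an end $\Sigma\times[0,\infty)$ of the quotient.
\item[(K3)] (The covering theorem \cite{Th,CaC}.) If a tame hyperbolic manifold
covers one of infinite volume, then each geometrically infinite end of its
non-cuspidal part has a neighbourhood which finitely covers a neighbourhood of an
end.
\item[(K4)] (See \cite[\S1]{So}.) If $b$ is an embedded closed geodesic in a
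hyperbolic $3$-manifold $N$, then the metric completion of the universal cover of
$N\setminus b$ is $\CAT$.
\item[(K5)] (Waldhausen \cite{Wa}; see \cite[Theorem 13.6]{He}.) A homotopy
equivalence between compact orientable irreducible $3$-manifolds with non-empty
boundary which restricts to a homeomorphism of the boundaries is homotopic,
relative to the boundary, to a homeomorphism.
\end{itemize}

Suppose that discrete faithful representations $\rho_i$ of $G$ converge to
$\rho$, and that their images converge geometrically to $\hat\Gamma$. Then $\rho$
is discrete and faithful, and $\rho_i(g_i)\to1$ implies $g_i=1$ for large $i$
\cite{JM}. If $\hat g=\lim\rho_i(g_i)$ satisfies $\hat g^r=\rho(w)$, then
$g_i^r=w$ for large $i$. So $g_i$ is eventually constant and
$\hat g\in\rho(G)$. Hence a finite covering of ends coming from
$\rho(G)\subset\hat\Gamma$ has only one sheet. The groups $\rho_i(G)$ have
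infinite covolume, hence so does $\hat\Gamma$, and (K3) gives the following
well-known fact.
\begin{itemize}
\item[(K6)] For any choice of small cusp neighbourhoods, each geometrically
infinite end of the algebraic limit has a neighbourhood which embeds in the
geometric limit.
\end{itemize}

\section{Construction of the sequence}

By the Ahlfors--Bers theory, each point $\nu$ of the Teichm\"uller space of
$\partial C\setminus T$ determines a quasi-conformal deformation of $G$ with
conformal boundary $\nu$, which depends holomorphically on $\nu$. The next lemma
is similar to a result of Basmajian and Wolpert \cite{BW}.

\begin{lemma}\label{generic}
For a dense set of $\nu$, every closed geodesic homotopic to a simple closed
curve on $\partial C\setminus T$ is an embedded circle.
\end{lemma}
\begin{proof}
Let $\gamma$ be a loxodromic element represented by such a curve, and let
$w\in G$ not commute with $\gamma$. The cross ratio of the endpoints of the axes
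of $\gamma$ and $w\gamma w^{-1}$ is holomorphic in $\nu$. The axes meet exactly
when it lies in a certain real interval. If $\gamma$ is very short in $\nu$, then
by (K1) its geodesic is the core of a Margulis tube, and the axes are disjoint.
So the cross ratio is either an open map or a constant outside the interval. In
both cases the axes meet only for a nowhere dense set of $\nu$. Now apply Baire's
theorem.
\end{proof}

For $j>n$, choose curves $\alpha_{j,i}$ on $\Sigma_j$ which converge to the
support of $\mu_j$ in the Hausdorff topology. This is possible because $\mu_j$ is
minimal \cite{CEG}. After passing to a subsequence and changing the transverse
measure of $\mu_j$, we may assume that $\hat\alpha_{j,i}\to\mu_j$. Using
Fenchel--Nielsen coordinates, choose $\nu_i$ in the dense set of Lemma
\ref{generic} so that
\begin{enumerate}
\item the $\nu_i$-lengths of the cores of $P$ and of the $\alpha_{j,i}$ go to
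zero;
\item for $j\le n$, the restriction of $\nu_i$ to $\Sigma_j$ converges to $m_j$.
\end{enumerate}
Let $\rho_i$ be the corresponding representation, and put
$N_i=\HH^3/\rho_i(G)$. By (K1), there are $\delta_i\to0$ such that the cores of
$P$ and the $\alpha_{j,i}$ are homotopic, outside the convex core of $N_i$, to
loops of length less than $\delta_i$. Also, $\ell_{\rho_i}(g)$ is bounded for each
$g\in H_j$ with $j\le n$.

\begin{theorem}\label{convergence}
A subsequence of $\rho_i$ converges up to conjugacy.
\end{theorem}

\section{Simplicial trees and convergence}

Let $Z$ be a union of some of the $\Sigma_j$ with $j>n$. We call a simplicial
metric $G$-tree \emph{$Z$-admissible} if it has abelian edge stabilisers and no
global fixed point, and if the groups of the components of $P\cup T$ and of the
$\Sigma_j$ outside $Z$ fix points. We write $\cT_\beta$ for the tree dual to a
weighted multicurve $\beta$.

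\begin{lemma}\label{system}
Let $\cT$ be $Z$-admissible, and let $\gamma_j$ be a curve on each
$\Sigma_j\subset Z$. Then there is a non-empty weighted system $\cS$ of disjoint
essential discs and annuli with boundary in $\Int Z\cup\Int P$ such that the
following hold.
\begin{enumerate}
\item Every component of $\cS$ has a non-peripheral boundary curve in $Z$. In
particular $Z\ne\emptyset$.
\item Let $\beta_j$ be the weighted multicurve formed by the non-peripheral
curves of $\partial\cS\cap\Sigma_j$. Then there is an equivariant $1$-Lipschitz
map $\cT_{\beta_j}\to\cT$, and $\ell_{\cT}(\gamma_j)=i(\gamma_j,\beta_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subdivide $\cT$ so that there are no inversions. We construct an equivariant map
$\psi:\tilde C\to\cT$. Send each lift of a component of $T$, of a component of
$\partial Z$, or of a $\Sigma_j$ outside $Z$, to a vertex fixed by its
stabiliser. Send each lift of $\gamma_j$ monotonically onto its axis, or to a
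fixed vertex if $\gamma_j$ is elliptic. Extend over $\tilde C$, transversely to
the midpoints of the edges. The preimage of the midpoints descends to a two-sided
surface $\cS\subset C$, which we weight by the lengths of the edges. The weighted
number of points in $\cS\cap\gamma_j$ is $\ell_{\cT}(\gamma_j)$.

The usual compressions, performed by homotopies of $\psi$ relative to the
boundary, make every component of $\cS$ $\pi_1$-injective. Its group lies in an
edge stabiliser, so it is a sphere, a disc, an annulus or a torus. Spheres bound
balls, and tori are parallel into $T$. We remove these components, and the
inessential discs and annuli, by redefining $\psi$ on the balls and product
regions which they cut off. This creates no new intersections with $\gamma_j$.
What remains is non-empty, because $G$ fixes no vertex. An annulus with both ends
parallel into $P$ is inessential, and the cores of $P$ are non-trivial in $G$.
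This proves (1).

The map $\psi$ induces a $1$-Lipschitz map from the tree dual to $\cS$ to $\cT$,
and hence one from $\cT_{\beta_j}$ to $\cT$. Therefore
$\ell_{\cT}(\gamma_j)\le i(\gamma_j,\beta_j)$. The count of intersection points
gives the opposite inequality.
\end{proof}

\begin{lemma}\label{transverse}
Let pointed $\pi$-trees $(\cT_k,o_k)$ converge to a tree in which two elements of
$\pi$ are hyperbolic with disjoint axes. Let $\gamma_k$ be curves tending to
$\mu$. Let $\beta_k$ be weighted multicurves admitting equivariant $1$-Lipschitz
maps $\cT_{\beta_k}\to\cT_k$, with $\ell_{\cT_k}(\gamma_k)=i(\gamma_k,\beta_k)$.
If $i(\hat\beta_k,\mu)$ is bounded away from zero, then for large $k$ the
$\gamma_k$ are uniformly straight in $(\cT_k,o_k)$.
\end{lemma}
\begin{proof}
We claim that there are $R,c>0$ such that, for large $k$, every segment of
$\gamma_k$ of length $R$ has $\hat\beta_k$-measure at least $c$. Otherwise, along
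a subsequence, $\hat\beta_k$ converges to some $\beta$ crossing $\mu$, and longer
and longer segments of $\gamma_k$ converge to a geodesic $l$ which does not cross
$\beta$. But $l$ lies in a Hausdorff limit of the $\gamma_k$, which is a
lamination in $\Int\Sigma$ containing the support of $\mu$. As $\mu$ is
arational, $l$ is asymptotic to a leaf of $\mu$. So $l$ accumulates on all of
$\mu$, and crosses $\beta$. This proves the claim.

The map $\cT_{\beta_k}\to\cT_k$ preserves the translation length of $\gamma_k$,
so it is isometric on the axes of the conjugates of $\gamma_k$. Let
$o'_k\in\cT_k$ be the image of a base point of $\tilde\Sigma$. The generators
move $o_k'$ by $O(\|\beta_k\|)$. By the claim, the $\gamma_k$ are uniformly
straight in $(\cT_k,o'_k)$ once its metric is divided by $\|\beta_k\|$.

It remains to control the scale and the base point. The numbers $\|\beta_k\|$ are
bounded below, because some fixed element has translation length in $\cT_k$
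bounded below. They are bounded above, because
\[
c\|\beta_k\|\,\|\gamma_k\|/R\le i(\gamma_k,\beta_k)
=\ell_{\cT_k}(\gamma_k)=O(\|\gamma_k\|).
\]
For large $k$, the two given elements are hyperbolic with disjoint axes in
$\cT_k$, and they move $o_k$ and $o'_k$ by bounded amounts. So both points lie
within a bounded distance of both axes. It follows that $d(o_k,o'_k)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convergence}]
Suppose not, and let $(\cT,o)$ be a limit of the rescaled actions
$(\eps_i\HH^3,x_i)$. The groups of the components of $P\cup T$, and the $H_j$ with
$j\le n$, fix points of $\cT$, since their elements have bounded length. Let $Z$
be the union of those $\Sigma_j$ for which $H_j$ has no fixed point. By Lemma
\ref{approx}, $(\cT,o)$ is a limit of $Z$-admissible trees $(\cT_i,o_i)$. Apply
Lemma \ref{system} to $\cT_i$ and the curves $\alpha_{j,i}$. We obtain systems
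$\cS_i$ and multicurves $\beta_{j,i}$, and $Z\neq\emptyset$. For
$\Sigma_j\subset Z$ and large $i$ we have $\beta_{j,i}\ne0$, since $H_j$ has no
fixed point in $\cT_i$.

We claim that $\beta_{j,i}$ tends to $\mu_j$ for every $\Sigma_j\subset Z$.
Otherwise, by Lemma \ref{transverse}, the $\alpha_{j,i}$ are uniformly straight
in $(\cT_i,o_i)$ along a subsequence. The actions $(\cT_i,o_i)$ and
$(\eps_i\HH^3,x_i)$ have the same limit. So by (S) these curves are uniformly
straight in $\eps_i\HH^3$ for large $i$. Then
$\eps_i\ell_{\rho_i}(\alpha_{j,i})\to\infty$, which is absurd.

If $\Sigma_j\subset Z$ were compressible, then by Lemma \ref{meridian} the
components of $\beta_{j,i}$ would be exceptional, contrary to the claim. So $Z$
is incompressible, and $\cS_i$ consists of annuli. Their boundary curves in
$\Sigma_j$ tend to $\mu_j$, and therefore fill $\Sigma_j$. By Lemma
\ref{bundle}(2), $(C,P)$ is an $I$-bundle with horizontal boundary $Z$; in
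particular $n=0$. The annuli of $\cS_i$ are then vertical up to isotopy, so the
involution of $Z$ exchanges the two ends of each of them. By the claim, the
involution preserves the union of the supports of the $\mu_j$. This was excluded.
\end{proof}

The same two lemmata describe the curves near $\mu$ on a compressible surface.

\begin{corollary}\label{near}
Suppose that $\Sigma$ is compressible. There is $\eta>0$ such that the curves
$\gamma$ in $V=V(\eta)$ have the following properties.
\begin{enumerate}
\item $\Sigma\setminus\gamma$ is $\pi_1$-injective in $C$.
\item $\gamma$ is hyperbolic in $\cT_D$ for every compressing disc $D$ of
$\Sigma$.
\item For each fixed $i$, these curves are uniformly straight in $\HH^3$ under
$\rho_i$.
\item In a sequence of curves tending to $\mu$, only finitely many terms are
conjugate into any given abelian subgroup of $G$.
\end{enumerate}
\end{corollary}
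\begin{proof}
Take $\eta$ so small that $\gamma$ meets every exceptional curve. Then (1) follows
from the loop theorem. The tree $\cT_D$ is $\Sigma$-admissible. By Lemmata
\ref{system} and \ref{meridian}, $\ell_{\cT_D}(\gamma)=i(\gamma,\beta)$ for a
non-zero multicurve $\beta$ made of exceptional curves. This proves (2).

Now fix $D$. Apply Lemma \ref{transverse} to the constant sequence $\cT_D$ and an
arbitrary sequence of curves tending to $\mu$. It shows that, after decreasing
$\eta$, the curves in $V$ are uniformly straight in $\cT_D$. We can represent $D$
by a compact disc properly embedded in a neighbourhood of the convex core of
$N_i$. The number of its lifts separating two points of the convex hull is at
most linear in their distance. This proves (3).

For (4), observe that $\gamma\in V$ generates its own centraliser. Otherwise there
would be a cylinder with both ends in an annular neighbourhood of $\gamma$, hence
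an essential annulus with both ends parallel to $\gamma$. Then $\gamma$ would be
exceptional by Lemma \ref{meridian}. Thus an abelian subgroup containing a
conjugate of $\gamma$ is generated by that conjugate. But by straightness,
$\ell_{\cT_D}(\gamma)\to\infty$ as $\gamma$ tends to $\mu$.
\end{proof}

\section{Unrealisable laminations and ending laminations}

We pass to a subsequence and conjugate, so that $\rho_i$ converges to $\rho$ and
$\rho_i(G)$ converges geometrically to $\hat\Gamma$. Put $\Gamma=\rho(G)$ and
$N=\HH^3/\Gamma$, and let $q:N\to\HH^3/\hat\Gamma$ be the covering. The cores of
$P$ are parabolic in $\Gamma$. Let $C'$ be a nice compact core of $N_0$, with
parabolic locus $P'$, and let $\Phi:C\to C'$ be a homotopy equivalence inducing
$\rho$.

\begin{proposition}\label{ends}
For each $j>n$, the map $\Phi|\Sigma_j$ is homotopic to a covering
$h_j:\Sigma_j\to F_j$ of a frontier component of $C'$ facing a geometrically
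infinite end. If $\Sigma_j$ is compressible, then $h_j$ is a homeomorphism.
Whenever $h_j$ is a homeomorphism, $h_j(\mu_j)$ has the support of a projective
limit of curves exiting that end.
\end{proposition}

The proof occupies this section. We drop the index $j$, and write $\alpha_i$ for
$\alpha_{j,i}$.

\subsection{Unrealisability of $\mu$}

\begin{lemma}\label{unrealisable}
For no hyperbolic structure $X$ on $\Sigma$ is there a $\rho$-equivariant
Lipschitz map $\tilde X\to\HH^3$ which is isometric on every leaf of $\mu$.
\end{lemma}
\begin{proof}
Otherwise the leaves of $\mu$ are uniformly straight under $\rho$. Given $R$, for
large $i$ every segment of $\alpha_i$ of length $R$ is close to a leaf of $\mu$.
Since $\rho_i\to\rho$, the curve $\alpha_i$ then satisfies \eqref{straight} under
$\rho_i$ for $|s-t|\le R$, with a constant independent of $R$. By (S) we get
$\ell_{\rho_i}(\alpha_i)\to\infty$, which is absurd.
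\end{proof}

If $\Sigma$ is incompressible, the proposition now follows by applying (K2) to
the cover of $N$ associated with $\pi$, and then (K3). \emph{For the rest of the
section we assume that $\Sigma$ is compressible.} Let $V$ be as in Corollary
\ref{near}.

Put $N_\infty=N$, $\rho_\infty=\rho$ and $\delta_\infty=0$. By a \emph{surface in
$N_i$} we mean a $1$-Lipschitz map $X\to N_i$ inducing $\rho_i$ on $\pi$, where
$X$ is a hyperbolic structure on $\Sigma$ with boundary lengths at most
$\delta_i$. The \emph{defect} of a curve $\gamma$ on this surface is
\[
\frac{\ell_X(\gamma)-\ell_{\rho_i}(\gamma)}{\|\gamma\|}\ \ge0 .
\]

\begin{lemma}\label{short}
Let $f_k:X_k\to N_{i_k}$ be surfaces with $i_k\to\infty$, the value $\infty$ being
allowed. Suppose that there are curves $\gamma_k$ tending to $\mu$ whose defects
on $X_k$ go to zero. Then every sequence of curves $d_k$ of bounded $X_k$-length
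tends to $\mu$.
\end{lemma}
\begin{proof}
Suppose not. Along a subsequence, $\hat d_k$ converges to a lamination crossing
$\mu$, and $\hat\gamma_k$ converges to some $\mu'$ with the same support as $\mu$.
Since the representations converge,
$\ell_{\rho_{i_k}}(\gamma_k)=O(\|\gamma_k\|)$. Hence $\hat\gamma_k$ has bounded
$X_k$-length, and by (H1) we may assume that $X_k$ converges to some $X$. Since
$\rho(\pi)$ is non-elementary, the equivariant lifts $\tilde f_k$ take a base
point into a bounded set. So we may assume that they converge to a
$\rho$-equivariant $1$-Lipschitz map $\tilde f:\tilde X\to\HH^3$.

By Lemma \ref{unrealisable}, $\tilde f$ strictly decreases the distance between
the endpoints of some leaf segment of $\mu$, of length $R$ say. For large $k$,
the map $\tilde f_k$ decreases that distance by a definite amount for all nearby
segments of length $R$. As $\hat\gamma_k\to\mu'$, these make up a definite
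proportion of the segments of $\gamma_k$.

By the triangle inequality, $\ell_{\rho_{i_k}}(\gamma_k)/\ell_{X_k}(\gamma_k)$ is
at most the average of $d(\tilde f_k(x),\tilde f_k(y))/R$ over the segments
$[x,y]$ of $\gamma_k$ of length $R$. This ratio is therefore bounded away from
$1$. Since $\ell_{X_k}(\hat\gamma_k)\to\ell_X(\mu')>0$, the defects do not go to
zero, a contradiction.
\end{proof}

\subsection{An end and a knot}
The manifold $N$ has finitely many cusps. So by Corollary \ref{near}(4),
$\rho(\alpha_k)$ is loxodromic for large $k$. By Corollary \ref{near}(1) and
discreteness, Lemma \ref{pleat} applies. It gives pleated surfaces
$f_k:X_k\to N$ realising $\alpha_k$, on which $\alpha_k$ has defect zero.

Each point of $X_k^{\eps_*}$ lies on a loop of length at most $L(\eps_*)$
homotopic to a curve. By Lemma \ref{short}, these curves tend to $\mu$ however
they are chosen. By Corollary \ref{near}(4), they are eventually loxodromic, and
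eventually avoid any finite set of conjugacy classes. Define $N_0$ by removing the
points lying on parabolic loops of length less than $\eps_0$. Here
$\eps_0\le\eps_*$ is so small that no loxodromic loop of length at most
$L(\eps_*)$ meets the removed set. Then the connected sets $f_k(X_k^{\eps_*})$
eventually lie in $N_0$ and leave every compact set.

After passing to a subsequence of the indices $k$, these sets tend to one end $E$
of $N_0$, facing a frontier component $F$ of $C'$. They contain the closed
geodesics $\alpha_k^*$, so $E$ is geometrically infinite. Restrict $f_k$ to
$X_k^{\eps_0}$, and retract the cusp neighbourhoods onto $\partial N_0$. By (H2)
this gives maps $f'_k:(\Sigma,\partial\Sigma)\to(N_0,\partial N_0)$ which still
tend to $E$. Let
\[
h^k:(\Sigma,\partial\Sigma)\to(F,\partial F)
\]
be the projection of $f_k'$ along the product structure of the end. \emph{To
prove the proposition, it suffices to show that for large $k$ the $h^k$ are all
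homotopic to one homeomorphism $h$.} Indeed, the curves $h(\alpha_k)$ then exit
$E$, and they converge projectively to $h(\mu)$.

Choose $\eps\le\eps_0$ so that no parabolic loop of length at most $\eps$ passes
within distance $3$ of $N_0$, and put $L=L(\eps)$. Apply (K6) with cusp
neighbourhoods disjoint from the $(L+3)$-neighbourhood of $N_0$. We obtain a
product neighbourhood $U$ of $E$ in $N_0$ such that $q$ is injective on the
$(L+3)$-neighbourhood of $U$ in $N$.

Fix $k_0$ such that $\alpha_{k_0}\in V$ and the closed geodesic
$b=\alpha_{k_0}^*$ lies in $U$. Let $b_i$ be the corresponding closed geodesic in
$N_i$. It is a knot, by Lemma \ref{generic}.

\begin{lemma}\label{avoid}
There is $\eta_1\in(0,\eta]$ such that the following holds for all large finite
$i$. If some curve in $V(\eta_1)$ has defect less than $\eta_1$ on a surface in
$N_i$, then this surface stays at distance more than $2$ from $b_i$.
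\end{lemma}
\begin{proof}
Otherwise there are surfaces as in Lemma \ref{short}, each having a point mapped
within distance $2$ of $b_{i_k}$. By (H2), this point lies either on a peripheral
loop of length less than $\eps$, or on a loop of length at most $L$ homotopic to a
curve. Lifting the loops, we get elements $g_k\in G$ such that $\rho_{i_k}(g_k)$
moves a point $y_k$ by at most $L$. We may assume that $y_k$ converges to a point
$y$ within distance $2$ of a lift of $b$, and that $\rho_{i_k}(g_k)$ converges to
some $\hat g\in\hat\Gamma$.

The images of $y$ and $\hat gy$ in $N$ lie in the $(L+3)$-neighbourhood of $U$,
and $q$ identifies them. So they coincide, and $\hat g=\rho(g)$ for some $g\in G$.
Then $g_k=g$ for large $k$. If infinitely many of the loops are of the first kind,
this contradicts the choice of $\eps$. Otherwise it contradicts Lemma \ref{short}
and Corollary \ref{near}(4).
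\end{proof}

\subsection{Lengths in the branched cover}
Put $\Lambda_i=\pi_1(N_i\setminus b_i)$. The inclusion of $\Sigma$ in the
conformal boundary induces a homomorphism $\theta_i:\pi\to\Lambda_i$, which is
injective. For otherwise the loop theorem would give a compressing disc $D$ of
$\Sigma$ disjoint from $b_i$, and $\alpha_{k_0}$ would be elliptic in $\cT_D$,
contrary to Corollary \ref{near}(2).

Fix a connected open neighbourhood $B$ of $\mu$ in $V(\eta_1)$.

\begin{lemma}\label{key}
For all large $i$ and every curve $\gamma\in B$, the pleated surface in $N_i$
realising $\gamma$ misses $b_i$, and induces $\theta_i$ up to conjugacy.
\end{lemma}
\begin{proof}
Let $Y$ be the completion of the universal cover of $N_i\setminus b_i$. It is
$\CAT$ by (K4), and $\pi$ acts on it through $\theta_i$. The natural map
$Y\to\HH^3$ is equivariant and $1$-Lipschitz, and is a local isometry away from
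the preimage of $b_i$. Since $b_i$ lies in the convex core, $\alpha_i$ and the
boundary curves of $\Sigma$ have $\ell_Y<\delta_i$.

For $\gamma\in V$, the hypotheses of Lemma \ref{pleat} hold in $\HH^3$ by
Corollary \ref{near}, and hence they hold in $Y$. The resulting map into $Y$
projects to a surface $g_\gamma$ in $N_i$, on which $\gamma$ has defect
\[
\mathcal D(\gamma)=\frac{\ell_Y(\gamma)-\ell_{\rho_i}(\gamma)}{\|\gamma\|}.
\]
The curves in $V$ are uniformly straight in $\HH^3$, and therefore also in $Y$.
By Lemma \ref{continuous}, $\mathcal D$ extends to a continuous non-negative
function on $V$.

Suppose that $\gamma\in B$ and $\mathcal D(\gamma)<\eta_1$. By Lemma \ref{avoid},
$g_\gamma$ misses $b_i$. So the axis of $\gamma$ in $Y$ projects to a geodesic of
$\HH^3$, and $\mathcal D(\gamma)=0$. Since curves are dense, $\mathcal D$ takes no
value in $(0,\eta_1)$ on $B$. For large $i$ we have $\alpha_i\in B$ and
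$\mathcal D(\alpha_i)\le\delta_i/\|\alpha_i\|<\eta_1$. As $B$ is connected,
$\mathcal D$ vanishes on all of $B$.

Thus for every curve $\gamma\in B$, the surface $g_\gamma$ stays at distance more
than $2$ from $b_i$. By construction it induces $\theta_i$. Its leaves are mapped
to geodesics of $N_i$, and unit speed rays whose distance goes to zero in $Y$ have
the same property in $\HH^3$. Hence $g_\gamma$ has the same shears as the pleated
surface realising $\gamma$, and agrees with it on the leaves. Every point of an
ideal triangle is within distance $1$ of its boundary. So the geodesic homotopy
between the two maps misses $b_i$.
\end{proof}

\subsection{Proof of Proposition \ref{ends}}
Take a product neighbourhood $U'\subset U$ of $E$ disjoint from $b$. Let $k$ and
$l$ be so large that $\alpha_k,\alpha_l\in B$ and the images of $f'_k$ and $f'_l$
lie in $U'$. These images lie in a compact product $F\times[s,t]\subset U'$. Since
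$q$ is injective on $U$, for large $i$ the approximate isometries of the geometric
convergence carry this product into $N_i\setminus b_i$. We obtain a homomorphism
$\iota:\pi_1(F)\to\Lambda_i$.

The pleated surfaces in $N_i$ realising $\alpha_k$ converge to $f_k$ on
$X_k^{\eps_*}$ as $i\to\infty$, and likewise for $l$. So by Lemma \ref{key}, for
large $i$ both $\iota h^k_*$ and $\iota h^l_*$ are conjugate to $\theta_i$. In
particular $h^k$ is $\pi_1$-injective. Being a map of pairs, it is homotopic to a
finite covering, by Nielsen's theorem \cite[Theorem 13.1]{He}. Since $\pi_1(F)$ is
torsion-free, it follows that $\iota$ is injective. Its image contains a conjugate
of $\theta_i(\pi)$ with finite index.

We claim that $\theta_i(\pi)$ is its own commensurator in $\Lambda_i$. Suppose
that $g\notin\theta_i(\pi)$ commensurates it. Then every non-trivial element of
$\theta_i(\pi)$ has a power which $g$ conjugates into $\theta_i(\pi)$, and this
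power is an end of a cylinder in the exterior of $b_i$ relative to $\Sigma$. So
$\Sigma$ is cylindrical there. By Lemma \ref{bundle}(1) it is incompressible in
$C$, a contradiction.

By the claim, $h^k_*$ and $h^l_*$ are isomorphisms. The automorphism
$(h^l_*)^{-1}h^k_*$ is induced by an element normalising $\theta_i(\pi)$, so by
the claim again it is inner. Hence $h^k$ and $h^l$ are homotopic to the same
homeomorphism. \qed

\section{Proof of the main theorem}

We first treat the conformal ends, by a classical argument (compare \cite{Ab}).

\begin{lemma}\label{conformal}
For $j\le n$, the map $\Phi|\Sigma_j$ is homotopic to an orientation-preserving
homeomorphism $h_j:\Sigma_j\to F_j$, where $F_j$ faces a geometrically finite end
with conformal structure $(h_j)_*m_j$.
\end{lemma}
\begin{proof}
Let $\varphi_i:\HH^2\to\hat{\mathbb C}$ be the holomorphic universal covering of a
component of the domain of discontinuity of $\rho_i(G)$ lying over $\Sigma_j$. It
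is equivariant with respect to $\rho_i$ and a Fuchsian representation $\sigma_i$
of $\pi_1(\Sigma_j)$. We normalise so that $\sigma_i$ converges to a
representation $\sigma$ uniformising $m_j$. The $\varphi_i$ omit three limit points
which converge to distinct points. So a subsequence converges to an equivariant
holomorphic map $\varphi$, which is non-constant because $H_j$ is non-abelian.

Suppose that $\varphi(z)=\rho(g)\varphi(z')$. By Hurwitz's theorem,
$\varphi_i(z_i)=\rho_i(g)\varphi_i(z')$ for some $z_i\to z$. For large $i$, both
$z_i$ and $z'$ lie in the interior of the convex hull of $\sigma_i$, whose quotient
embeds in the conformal boundary. Hence $z_i=\sigma_i(w)z'$ for some
$w\in\pi_1(\Sigma_j)$, which we may take to be independent of $i$. Then
$z=\sigma(w)z'$. Also $g$ is the image of $w$, since $\rho_i(G)$ acts freely on its
domain of discontinuity.

It follows that $\varphi$ maps into the domain of discontinuity of $\Gamma$, and
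induces a conformal embedding of $(\Int\Sigma_j,m_j)$ in the conformal boundary of
$N$. The latter has finite type by Ahlfors' theorem. Peripheral loops of
$\Sigma_j$ are non-trivial in $\Gamma$, so punctures go to punctures, and the image
is a whole component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Homotope $\Phi$ so that it agrees on each $\Sigma_j$ with the covering $h_j$ given
by Proposition \ref{ends} or Lemma \ref{conformal}. Since $(C',P')$ is pared, we
may arrange that the annuli of $P$ are mapped into $P'$. We may also arrange that
$T$ is mapped homeomorphically to the union of the tori in $P'$, since both sets of
tori correspond to the conjugacy classes of maximal abelian subgroups of rank two.
Now $\Phi$ maps $\partial C$ to $\partial C'$, so it has a degree $d$. For every
frontier component $F$ of $C'$, the number $d$ is the sum of the signed degrees of
those $h_j$ with $F_j=F$.

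We claim that $d\ne0$. If $n\ge1$, then $F_1$ is covered only by surfaces
$\Sigma_j$ with $j\le n$, each with degree $+1$, and the claim follows.

Suppose that some $\Sigma_j$ with $j>n$ has a compressing disc $D$. If another
$\Sigma_{j'}$ covered $F_j$, then $H_{j'}$ would be commensurable with a conjugate
of $H_j$. But $H_{j'}$ fixes a vertex of $\cT_D$, whereas $H_j$ contains hyperbolic
elements by Corollary \ref{near}(2). So $d=\pm1$ in this case.

Suppose finally that $n=0$, that all the $\Sigma_j$ are incompressible, and that
$d=0$. Then two distinct surfaces, say $\Sigma_1$ and $\Sigma_2$, cover the same
$F$. Their groups are commensurable up to conjugacy, so both are cylindrical in
$(C,\Sigma_1\cup\Sigma_2)$. By Lemma \ref{bundle}(2), $(C,P)$ is a product with
these two sides. Then $h_1$ and $h_2$ are homeomorphisms, and $h_1(\mu_1)$ and
$h_2(\mu_2)$ represent the ending lamination of the same end. So the supports of
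$\mu_1$ and $\mu_2$ are homotopic, which was excluded. This proves the claim.

Consequently every frontier component of $C'$ is covered by some $\Sigma_j$. All
these surfaces have negative Euler characteristic, and
\[
\sum_j\chi(\Sigma_j)=2\chi(C)=2\chi(C')=\sum_F\chi(F).
\]
Hence $j\mapsto F_j$ is a bijection, and every $h_j$ is a homeomorphism. The
boundary circles then correspond bijectively as well. So we can homotope $\Phi|P$,
relative to its boundary, to a homeomorphism onto the union of the annuli in $P'$.
Now $\Phi|\partial C$ is a homeomorphism, and by (K5) we may take $\Phi$ to be a
homeomorphism without changing it on $\partial C$.

We have $\Phi(P\cup T)=P'$, which is (1), and Lemma \ref{conformal} gives (2).
Since $\Phi$ is a homeomorphism of pared manifolds, $\Phi(\mu_j)$ lies in the Masur
domain of $F_j$. So Proposition \ref{ends} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
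This is the same deduction as in \cite{Oh,NS}. The given group is tame, and its
pared core and end invariants satisfy the hypotheses of Theorem \ref{main}
\cite{Th,Bo,CaE}. Thurston's uniformisation theorem provides a geometrically
finite group $G$ without rank-one cusps having the same core. Theorem \ref{main}
gives a limit of quasi-conformal deformations of $G$ with the same topological
type, parabolic locus and end invariants as the given group. By the ending
lamination theorem, the two groups are conjugate.
\end{proof}

\end{document}
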